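\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Isotropic Isometric Embeddings]
{The Critical Dimension for\\ Local Isotropic Isometric Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\lceil (n^2+3n-2)/4\rceil$ is the least $N$ for which every
analytic Riemannian $n$-manifold embeds locally in $\C^N$, isometrically and as
an isotropic submanifold. For smooth metrics we obtain the same number when
$n=2$ or $n\equiv0,1\pmod 4$, and lose at most one dimension otherwise. The
smooth embeddings are found by reducing the problem to $n$ equations and solving
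these with rapidly oscillating Hamiltonian perturbations.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec-Intro}

Let $(M^n,g)$ be a Riemannian manifold with $n\ge2$. On $\C^N$ we write
$X\cdot Y$ for the Euclidean product, $J$ for the complex structure, and
$\omega(X,Y)=JX\cdot Y$ for the symplectic form. A map $f:M\to\C^N$ is
\emph{isotropic} if $f^*\omega=0$. We ask how large $N$ must be for every metric
to admit local embeddings which are both isometric and isotropic.

It costs little to prescribe a closed $2$-form $\sigma$ in place of $0$. With
$f_i=\partial_if$, the system to be solved near the origin of $\R^n$ is then
\begin{equation}\label{1.1}
f_i\cdot f_j=g_{ij},\qquad \omega(f_i,f_j)=\sigma_{ij}
\qquad\text{for }1\le i,j\le n.
\end{equation}
We call $(g,\sigma)$ \emph{admissible} if $d\sigma=0$ and the Hermitian matrix
$(g_{ij}+\sqrt{-1}\,\sigma_{ij})$ is positive definite. Every immersion without
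complex tangent lines induces an admissible pair, and $(g,0)$ is always
admissible.

For the first set of equations alone, the critical real dimension is
$n(n+1)/2$. Janet \cite{Janet} and Cartan \cite{Cartan} attained it for analytic
metrics. The smooth case is more delicate. It was studied by Bryant, Griffiths
and Yang \cite{BGY}, and positive and negative results have recently been
announced for $n=4$ by Long \cite{Long} and for $n=2$ in \cite{OpenAI1},
respectively.

Less is known about the full system. Moore and Morvan \cite{MM} proved by
Cartan--K\"ahler theory that analytic surfaces have local Lagrangian isometric
immersions in $\C^2$. They also found $3$-manifolds with no such immersion in
$\C^3$. Solutions of class $C^1$ were considered by D'Ambra and Loi \cite{DL}.
For smooth solutions in higher dimensions two approaches are standard. One may
embed in $\R^N\subset\C^N$, which requires $N\ge n(n+1)/2$. Or one may use the
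implicit function theorem of Nash \cite{Nash56}, in the form given by Gromov
\cite{Gromov}, at maps for which all the vectors $f_i$, $Jf_i$, $f_{ij}$ are
independent. This requires $2N\ge n(n+5)/2$. To our knowledge the critical
dimension for (\ref{1.1}) has not been determined for $n\ge3$, even for analytic
metrics.

There are $n^2$ equations in (\ref{1.1}), but they are related by $d^2=0$. Those
in the second set say that a certain $1$-form is exact, and so amount to $n-1$
conditions. This suggests the real dimension $n(n+3)/2-1$, and our first result
confirms it.

\begin{theorem}\label{Thm-analytic}
If $2N\ge n(n+3)/2-1$, then (\ref{1.1}) has an analytic solution near the origin
for every analytic admissible pair. If $2N<n(n+3)/2-1$, then there is an
analytic metric $g$ such that (\ref{1.1}) with $\sigma=0$ has no smooth solution
near the origin.
\end{theorem}

The main result of this paper is that one more real dimension suffices for all
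smooth pairs. No assumption is made on the curvature.

\begin{theorem}\label{Thm-smooth}
If $2N\ge n(n+3)/2$, then (\ref{1.1}) has a $C^\infty$ solution near the origin
for every $C^\infty$ admissible pair. The same is true if $n=N=2$ and
$\sigma=0$.
\end{theorem}

When $n(n+3)/2$ is even, the two theorems impose the same condition on $N$. A
solution of (\ref{1.1}) is an immersion, and hence locally an embedding, so we
obtain the following.

\begin{corollary}\label{Cor}
Let $N_n=\lceil (n^2+3n-2)/4\rceil$. The least $N$ such that every smooth
Riemannian $n$-manifold has smooth local isotropic isometric embeddings in
$\C^N$ equals $N_n$ if $n=2$ or $n\equiv0,1\pmod4$. For other $n$ it equals
$N_n$ or $N_n+1$.
\end{corollary}

For instance, the optimal targets for $n=4$ and $n=5$ are $\C^7$ and $\C^{10}$.
We do not decide between the two values in the last sentence of the corollary.

To explain the proof of Theorem \ref{Thm-smooth}, we note that in these
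dimensions the linearization of (\ref{1.1}) cannot be inverted by linear
algebra. We can still solve algebraically all equations except the $n$ which
involve $g_{1n},\ldots,g_{nn}$, and a Hamiltonian function is left free. We let
this function oscillate rapidly in $x_n$, with $n$ harmonics. The oscillating
parts of the $n$ remaining equations are then solved by integrating in the fast
variable. Their mean values are solved by adjusting the $n$ amplitudes. This can
be done to any order, and repeating it at increasing frequencies gives a
sequence which converges in $C^\infty$.

The use of oscillations to increase a metric is due to Nash \cite{Nash54}, and
the device of absorbing errors by iterating on the amplitudes is due to
K\"all\'en \cite{Kallen}. Oscillatory expansions of arbitrary order for
isometric embeddings appear in G\"unther \cite{Gunther}, and more recently in
\cite{OpenAI2} and Guimar\~aes \cite{Guimaraes}. The existence part of Theorem
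\ref{Thm-analytic} follows Janet's induction on the dimension.

The plan of the paper is as follows. Section \ref{Sec-analytic} proves Theorem
\ref{Thm-analytic} and provides a starting point for the iteration. Section
\ref{Sec-reduction} carries out the reduction to $n$ equations and solves them
approximately. Theorem \ref{Thm-smooth} is proved in Section \ref{Sec-smooth}.

\section{Constructing Analytic Solutions}\label{Sec-analytic}

In this section we first find the $2$-jet of a solution and then extend it.
Choose coordinates with $\partial_kg_{ij}(0)=0$, and set
$$\Gamma_{ij,l}=\tfrac12(\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}).$$
The curvature tensor at the origin is given by
\begin{equation}\label{2.1}
R_{iljk}=\partial_k\Gamma_{ij,l}(0)-\partial_j\Gamma_{ik,l}(0).
\end{equation}
Assume that $2N\ge n(n+3)/2-1$, so that $N\ge n$. Let
$e_1,\ldots,e_n\in\C^n\subset\C^N$ be the columns of the positive square root of
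$g(0)+\sqrt{-1}\,\sigma(0)$. Then $e_i\cdot e_j=g_{ij}(0)$ and
$\omega(e_i,e_j)=\sigma_{ij}(0)$, and the $2n$ vectors $e_i,Je_i$ are
independent. Independence is always understood over $\R$, with a symmetric pair
of indices counted once. Unless otherwise stated, Latin indices run from $1$ to
$n$ and Greek indices from $1$ to $n-1$.

\begin{lemma}\label{Lemma-jet}
There are vectors $H_{ij}=H_{ji}\in\C^N$ such that
\begin{align}
&H_{ij}\cdot e_k=0,\label{2.2}\\
&\omega(H_{ij},e_k)+\omega(e_j,H_{ik})=\partial_i\sigma_{jk}(0),\label{2.3}\\
&H_{ik}\cdot H_{jl}-H_{il}\cdot H_{jk}=R_{ijkl},\label{2.4}\\
&\text{the vectors $e_i$, $Je_\alpha$, $H_{\alpha\beta}$ are independent}.
\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
Put
$$C_{ijk}=H_{ij}\cdot Je_k
-\tfrac13\big(\partial_i\sigma_{kj}(0)+\partial_j\sigma_{ki}(0)\big),
\qquad G_{ij,kl}=\tfrac13(R_{ikjl}+R_{iljk}).$$
Since $\sigma$ is closed, (\ref{2.3}) says that $C$ is totally symmetric. The
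tensor $G$ is symmetric in each pair of indices and under exchange of the pairs.
By the Bianchi identity, $G_{ik,jl}-G_{il,jk}=R_{ijkl}$.

Let $L$ be the span of the vectors $e_i$ and $Je_\alpha$. Then
$$\dim L^\perp=2N-2n+1\ge n(n-1)/2.$$
The conditions (\ref{2.2}) and $C_{\alpha\beta\gamma}=0$ determine the component
of $H_{\alpha\beta}$ in $L$. We want components in $L^\perp$ for which
$$H_{\alpha\beta}\cdot H_{\gamma\delta}=G_{\alpha\beta,\gamma\delta}
+c\,(\delta_{\alpha\beta}\delta_{\gamma\delta}
+\delta_{\alpha\gamma}\delta_{\beta\delta}
+\delta_{\alpha\delta}\delta_{\beta\gamma}).$$
This prescribes their Gram matrix, which is positive definite when $c$ is large.
Such components therefore exist, and (\ref{2.5}) holds. The last term is totally
symmetric, so (\ref{2.4}) holds for Greek indices.

By (\ref{2.5}), the products of a vector with $e_i$, $Je_\alpha$ and
$H_{\alpha\beta}$ can be prescribed freely. We choose first $H_{\gamma n}$ and
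then $H_{nn}$, orthogonal to all $e_i$, so that
\begin{align*}
H_{\gamma n}\cdot H_{\alpha\beta}&=G_{\alpha\beta,\gamma n},
&C_{\gamma n\beta}&=C_{\gamma\beta n},\\
H_{nn}\cdot H_{\alpha\beta}&=R_{\alpha n\beta n}+H_{\alpha n}\cdot H_{\beta n},
&C_{nn\beta}&=C_{\beta nn}.
\end{align*}
Now $C$ is totally symmetric, and (\ref{2.4}) holds for the indices
$(\alpha,\beta,\gamma,n)$ and $(\alpha,n,\beta,n)$. The other cases follow,
because both sides of (\ref{2.4}) have the symmetries of a curvature tensor.
\end{proof}

\begin{lemma}\label{Lemma-CK}
Let $(g,\sigma)$ be analytic and let $H_{ij}$ satisfy (\ref{2.2})--(\ref{2.5}).
Then (\ref{1.1}) has an analytic solution near $0$ with $f_i(0)=e_i$ and
$f_{ij}(0)=H_{ij}$. If all these data depend analytically on a parameter $t$
near $0$, then $f$ can be taken analytic in $(x,t)$.
\end{lemma}

\begin{proof}
We start with a cubic approximate solution; compare \cite[Lemma 2.1]{HK}. Define
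$T_{ijk}$ in the real span of $e_1,\ldots,e_n$ by
$$T_{ijk}\cdot e_l=\partial_k\Gamma_{ij,l}(0)-H_{ij}\cdot H_{kl}.$$
It is totally symmetric by (\ref{2.1}) and (\ref{2.4}). The polynomial
$$q=\sum e_ix_i+\frac12\sum H_{ij}x_ix_j+\frac16\sum T_{ijk}x_ix_jx_k$$
satisfies (\ref{1.1}) and $q_{ij}\cdot q_l=\Gamma_{ij,l}$, all up to errors
$O(|x|^2)$.

We show by induction on $k$ that the restriction of (\ref{1.1}) to
$\R^k\subset\R^n$ has an analytic solution near $0$ with
\begin{equation}\label{2.6}
f=q+O(|x|^3),\qquad e_l\cdot f=e_l\cdot q\quad\text{for }l>k.
\end{equation}
For $k=0$ take $f=0$. Suppose that $f$ is given on $\R^{k-1}$. In the rest of
the proof $\alpha,\beta<k$, $i,j\le k$ and $l>k$.
\medskip

\textit{Step 1. The Cauchy data.} We look for $y:\R^{k-1}\to\C^N$ with
\begin{gather*}
y\cdot f_\alpha=g_{k\alpha},\qquad y\cdot y=g_{kk},\qquad
y\cdot f_{\alpha\beta}=\Gamma_{\alpha\beta,k},\\
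\omega(y,f_\alpha)=\sigma_{k\alpha},\qquad y\cdot e_l=q_k\cdot e_l.
\end{gather*}
The choice $y=q_k$ leaves errors $O(|x|^2)$. For the third equation this uses
$e_k\cdot(f-q)=0$, which gives $q_k\cdot(f-q)_{\alpha\beta}=O(|x|^2)$. By
(\ref{2.5}), the derivative of the system with respect to $y$ is surjective at
$(x,y)=(0,e_k)$. The implicit function theorem gives an analytic solution
$y=q_k+O(|x|^2)$.
\medskip

\textit{Step 2. The extension.} Regard
\begin{align}
f_{kk}\cdot f_i&=\Gamma_{kk,i},\label{2.7}\\
f_{kk}\cdot f_{\alpha\beta}&=f_{\alpha k}\cdot f_{\beta k}
+\partial_\beta\Gamma_{kk,\alpha}-\partial_k\Gamma_{\beta k,\alpha},\label{2.8}\\
\omega(f_{kk},f_\alpha)&=\partial_k\sigma_{k\alpha}-\omega(f_k,f_{\alpha k}),
\label{2.9}\\
f_{kk}\cdot e_l&=q_{kk}\cdot e_l\notag
\end{align}
as a linear system for $f_{kk}$. The right side of (\ref{2.8}) is symmetric in
$\alpha,\beta$. At the origin the system has independent rows, and $H_{kk}$
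solves it. The solution nearest to $H_{kk}$ is an analytic function of $x$,
$f_i$, $f_{\alpha\beta}$ and $f_{\alpha k}$. Setting $f_{kk}$ equal to this
function, we extend $f$ to $\R^k$ by the Cauchy--Kovalevskaya theorem, with
$f_k=y$ on $\{x_k=0\}$. The extension satisfies (\ref{2.6}).

Let $P_{ij}=f_i\cdot f_j-g_{ij}$, which vanishes on $\{x_k=0\}$. Equation
(\ref{2.7}) reads $2\partial_kP_{ki}=\partial_iP_{kk}$. Hence $P_{kk}=0$, and
then $P_{k\alpha}=0$. Given this, (\ref{2.8}) reads
$\partial_k^2P_{\alpha\beta}=0$, and the third equation for $y$ says that
$\partial_kP_{\alpha\beta}=0$ on $\{x_k=0\}$. Thus $P=0$. Finally, all
coefficients of the closed form $\Theta=f^*\omega-\sigma$ vanish on $\{x_k=0\}$.
By (\ref{2.9}) we have $\Theta_{k\alpha}=0$. Then $d\Theta=0$ gives
$\partial_k\Theta_{\alpha\beta}=0$, so $\Theta=0$.

Both steps are valid with an analytic parameter, which proves the last
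assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-analytic}]
Existence follows from the two lemmas. For the second statement we may assume
$N\ge n$, since otherwise there is no isotropic immersion. After a unitary
transformation, an isotropic immersion has the form
$f=(X+\sqrt{-1}\,Y,Z)\in\C^n\times\C^{N-n}$, where $X$ is a local diffeomorphism
of $\R^n$. Isotropy means that
$$Y\cdot dX=du+\tfrac12\omega(Z,dZ)$$
for some function $u$. The $r$-jet of the induced metric at $0$ is therefore a
smooth function of the $(r+2)$-jets of the $2N-n+1$ real functions $X,Z,u$. If
$2N-n+1<n(n+1)/2$, then for large $r$
$$(2N-n+1)\binom{n+r+2}{n}<\frac{n(n+1)}2\binom{n+r}{n}.$$
The attainable $r$-jets of metrics then form a set of measure zero. Any
polynomial metric whose $r$-jet lies outside this set has the required property.
\end{proof}

From now until the last part of Section \ref{Sec-smooth} we assume that
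$2N\ge n(n+3)/2$. We close this section by constructing a model solution.
Consider the constant pair
\begin{equation}\label{2.10}
\big(g(0)-t\,dx_n^2,\ \sigma(0)\big),\qquad |t|\text{ small}.
\end{equation}
The orthogonal complement of $\C^n$ in $\C^N$ now has real dimension at least
$n(n-1)/2$. Choose $H_{\alpha\beta}$ in it with
$$H_{\alpha\beta}\cdot H_{\gamma\delta}
=\delta_{\alpha\beta}\delta_{\gamma\delta}
+\delta_{\alpha\gamma}\delta_{\beta\delta}
+\delta_{\alpha\delta}\delta_{\beta\gamma},$$
and put $H_{in}=0$. Then (\ref{2.2})--(\ref{2.5}) hold for (\ref{2.10}), and
Lemma \ref{Lemma-CK} gives an analytic family of maps $f^t$ inducing
(\ref{2.10}). For $f=f^0$, at the origin,
\begin{equation}\label{2.11}
\text{the vectors $f_i$, $Jf_i$, $f_{\alpha\beta}$ are independent}.
\end{equation}
In contrast with (\ref{2.5}), this list includes $Jf_n$. Write $B_r$ for the
closed ball of radius $r$ about $0$. We fix $r_0,\kappa>0$ so that $f^t$ is
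defined on $B_{r_0}$ for small $t$, and so that (\ref{2.11}) holds uniformly on
$B_r$ whenever $r\le r_0$ and $\|f-f^0\|_{C^2(B_r)}\le2\kappa$.

\section{Reduction to $n$ Equations}\label{Sec-reduction}

In this section we perturb a map satisfying (\ref{2.11}), so as to add a
multiple of $dx_n^2$ to its metric and at the same time correct smaller errors
of any kind.

If $d\tau=\sigma$, the second set of equations in (\ref{1.1}) follows from
$\frac12\omega(f,df)-du=\tau$, where $u$ is a further unknown function. Replace
$(f,u)$ by
\begin{equation}\label{3.1}
\big(f+v,\ u+w+\tfrac12\omega(f,v)\big).
\end{equation}
Then $f_i\cdot f_j$ and $\frac12\omega(f,f_k)-u_k$ increase, respectively, by
\begin{align}
&\partial_i(f_j\cdot v)+\partial_j(f_i\cdot v)-2f_{ij}\cdot v+v_i\cdot v_j,
\label{3.2}\\
&\omega(v,f_k)+\tfrac12\omega(v,v_k)-w_k.\label{3.3}
\end{align}
As in \cite{Nash56} and \cite{BGY}, the linear terms differentiate only the
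tangential part of $v$. By (\ref{2.11}), the system
$$f_i\cdot v=a_i,\qquad\omega(v,f_k)=b_k,\qquad
f_{\alpha\beta}\cdot v=c_{\alpha\beta}$$
is solvable for all $a,b$ and all symmetric $c$. Denote its solution of least
norm by $\Lambda(a,b,c)$. The linear map $\Lambda$ depends smoothly on the first
and second derivatives of $f$. We shall oscillate in the direction
$$\nu=\Lambda\big(0,(0,\ldots,0,1),0\big).$$
Its length is bounded below, because $\omega(\nu,f_n)=1$.

Let $\ep$ be a small positive parameter, and consider functions of
$(x,\theta)\in B_r\times(\R/2\pi\mathbb Z)$. Put
$$d_i=\ep\partial_i,\qquad D_i=\delta_{in}\partial_\theta+\ep d_i.$$
After the substitution $\theta=x_n/\ep^2$, differentiation in $x_i$ becomes
$\ep^{-2}D_i$. We write $\phi=\mathcal O(\ep^j)$ if every derivative of
$\ep^{-j}\phi$ with respect to $d_1,\ldots,d_n,\partial_\theta$, including that
of order zero, is bounded uniformly in $\ep$. The mean of $\phi$ in $\theta$ is
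denoted by $\langle\phi\rangle$, and the primitive of $\phi-\langle\phi\rangle$
with mean zero by $I\phi$.

\begin{lemma}\label{Lemma-wave}
Let $0<A\le\ep^3$ be a constant and let $\|f-f^0\|_{C^2(B_r)}\le2\kappa$. Assume
that $f_i$, $f_{ij}$ and given functions $E_{ij}(x)=E_{ji}(x)$, $Z_k(x)$ are
$\mathcal O(1)$. Then for any integer $K\ge1$ and all small $\ep$ there are
$V,W=\mathcal O(1)$ such that, for
$$v=A\ep^2V(x,x_n/\ep^2),\qquad w=A\ep^4W(x,x_n/\ep^2),$$
the expressions (\ref{3.2}) and (\ref{3.3}) differ by at most $C\ep^K$ from
\begin{equation}\label{3.4}
A^2(\delta_{in}\delta_{jn}+\ep^2E_{ij})\qquad\text{and}\qquad-A^2\ep^2Z_k.
\end{equation}
The constant $C$, the bounds for $V,W$ and the required smallness of $\ep$
depend only on $K$, $f^0$, $\kappa$ and the bounds for the data. In particular
they do not depend on $A$ or $r$.
\end{lemma}

\begin{proof}
We put the exact equations in a form which can be solved by iteration.
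\medskip

\textit{Step 1. The algebraic equations.} Introduce unknowns $S_i$ with
$\langle S_i\rangle=0$ and $f_i\cdot V=\ep^2S_i$. Equate (\ref{3.2}) and
(\ref{3.3}) to (\ref{3.4}), and divide by $A\ep^2$. This gives
\begin{gather}
\omega(V,f_k)+\tfrac12A\,\omega(V,D_kV)-D_kW=-AZ_k,\label{3.5}\\
\ep(d_\alpha S_\beta+d_\beta S_\alpha)-2f_{\alpha\beta}\cdot V
+A\,d_\alpha V\cdot d_\beta V=AE_{\alpha\beta},\label{3.6}\\
D_iS_n+D_nS_i-2f_{in}\cdot V
+A\ep^{-2}(D_iV\cdot D_nV-\delta_{in})=AE_{in}.\label{3.7}
\end{gather}
Set
$$Q(V)=\Lambda\Big(0,\ -\tfrac12\omega(V,D_kV)-Z_k,\
\tfrac12(d_\alpha V\cdot d_\beta V-E_{\alpha\beta})\Big),$$
and write $V=V_0+\ep V_1$ with $V_0=(\partial_\theta W)\nu$. Then (\ref{3.5}),
(\ref{3.6}) and $f_i\cdot V=\ep^2S_i$ all follow from
\begin{equation}\label{3.8}
V_1=\Lambda\Big(\ep S_i,\ d_kW,\
\tfrac12(d_\alpha S_\beta+d_\beta S_\alpha)\Big)+A\ep^{-1}Q(V).
\end{equation}
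Only the $n$ equations (\ref{3.7}) remain.
\medskip

\textit{Step 2. Oscillating parts and mean values.} The part of (\ref{3.7}) with
mean zero is equivalent to
\begin{equation}\label{3.9}
(1+\delta_{in})S_i=I\big[2f_{in}\cdot V-\ep(d_iS_n+d_nS_i)
-A\ep^{-2}D_iV\cdot D_nV\big].
\end{equation}
We shall take $\langle W\rangle=0$. Since $\Lambda$ does not depend on $\theta$,
(\ref{3.8}) then gives $\langle V\rangle=A\langle Q(V)\rangle$. Hence the mean
of (\ref{3.7}) is divisible by $A$. Using $D_\alpha=\ep d_\alpha$, we can write
it as
\begin{equation}\label{3.10}
\begin{split}
\langle d_\alpha V\cdot D_nV\rangle
&=\ep\big(E_{\alpha n}+2f_{\alpha n}\cdot\langle Q(V)\rangle\big),\\
\langle|D_nV|^2\rangle
&=1+\ep^2\big(E_{nn}+2f_{nn}\cdot\langle Q(V)\rangle\big).
\end{split}
\end{equation}

Let $\eta_1,\ldots,\eta_n$ be the vertices of a simplex in $\R^{n-1}$ with
barycenter $0$, and put
$\theta_k=\theta+\ep^{-1}\sum_\alpha\eta_{k\alpha}x_\alpha$. For positive
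functions $\rho_1(x),\ldots,\rho_n(x)$ we take
$$W=-\frac1{|\nu|}\sum_{k=1}^n\frac{\sqrt{2\rho_k}}{k^2}\cos k\theta_k,
\qquad\text{so that}\qquad
V_0=\sum_{k=1}^n\frac{\sqrt{2\rho_k}}{k}\sin k\theta_k\,\frac{\nu}{|\nu|}.$$
We have $d_\alpha\theta_k=\eta_{k\alpha}$. Different harmonics are orthogonal in
$\theta$, and so are $\sin k\theta_k$ and $\cos k\theta_k$. Therefore
$$\langle d_\alpha V_0\cdot\partial_\theta V_0\rangle=\sum_k\rho_k\eta_{k\alpha},
\qquad\langle|\partial_\theta V_0|^2\rangle=\sum_k\rho_k.$$
Every other term on the left of (\ref{3.10}) carries a factor $\ep$. The vectors
$(\eta_k,1)$ form a basis of $\R^n$, so (\ref{3.10}) can be rewritten as an
equation for $\rho$.
\medskip

\textit{Step 3. The iteration.} Let $X=(\rho,S,V_1)$ and
$\rho^*=(1/n,\ldots,1/n)$. Since $A\le\ep^3$, the equations (\ref{3.10}),
(\ref{3.9}) and (\ref{3.8}) take the triangular form
\begin{equation}\label{3.11}
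\begin{split}
\rho&=\rho^*+\ep\Phi_1(X),\\
S&=\Psi_2(\rho)+\ep\Phi_2(X),\\
V_1&=\Psi_3(\rho,S)+\ep\Phi_3(X).
\end{split}
\end{equation}
The values of $\Phi_1$ are independent of $\theta$, and those of $\Psi_2$ and
$\Phi_2$ have mean zero. All five maps are composed of sums, products, the
operators $d_i$, $\partial_\theta$, $\langle\cdot\rangle$, $I$ and the functions
$\sqrt{\rho_k}$, with coefficients which are $\mathcal O(1)$. Consider arguments
which are $\mathcal O(1)$ and have $\rho_k\ge1/(2n)$. On these the maps take
values in $\mathcal O(1)$, and a change of $\mathcal O(\ep^j)$ in the argument
changes the value by $\mathcal O(\ep^j)$.

Start with $X^0=(\rho^*,0,0)$ and define
\begin{align*}
\rho^{j+1}&=\rho^*+\ep\Phi_1(X^j),\\
S^{j+1}&=\Psi_2(\rho^{j+1})+\ep\Phi_2(X^j),\\
V_1^{j+1}&=\Psi_3(\rho^{j+1},S^{j+1})+\ep\Phi_3(X^j)
\end{align*}
for $j<K$. There are only finitely many steps, so for small $\ep$ induction
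gives $X^j=\mathcal O(1)$, $\rho_k^j\ge1/(2n)$ and
$X^{j+1}-X^j=\mathcal O(\ep^j)$. Thus $X^K$ solves (\ref{3.11}) up to
$\mathcal O(\ep^K)$. Retracing Steps 1 and 2, we see that it solves
(\ref{3.5})--(\ref{3.7}) and $f_i\cdot V=\ep^2S_i$ up to $\mathcal O(\ep^K)$; no
negative power of $A$ or $\ep$ occurs in this direction. In (\ref{3.2}) and
(\ref{3.3}) these errors are multiplied by $A\ep^2$, or acted on by $AD_i$. This
proves the lemma.
\end{proof}

\section{Smooth Solutions}\label{Sec-smooth}

In this section we apply Lemma \ref{Lemma-wave} repeatedly and prove Theorem
\ref{Thm-smooth}. At each stage a small multiple of $dx_n^2$ is held in reserve
for the next one.

Let $g$ be a smooth metric and $\tau$ a smooth $1$-form on $B_{r_0}$. For an
integer $m\ge16$ put $K_m=5m+30$. Given $\mu>1$ and a smooth pair $(f,u)$ on
$B_r$, set
$$P=g-df\cdot df-\mu^{-m}dx_n^2,\qquad\zeta=\tfrac12\omega(f,df)-du-\tau.$$
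We call $(f,u)$ a \emph{$(\mu,m)$-solution} on $B_r$ if
$$\|P\|_{C^0}+\|\zeta\|_{C^0}\le\mu^{-m-4},\qquad
\|(f,u)\|_{C^k}\le\mu^k\quad\text{for }1\le k\le K_m.$$

\begin{lemma}\label{Lemma-stage}
For each $m\ge16$ there is a number $\mu_*(m)$, independent of $g$ and $\tau$
once $f^0$, $r_0$, $\kappa$ are fixed, with the following property. Suppose that
\begin{equation}\label{4.1}
\mu\ge\mu_*(m),\qquad\mu\ge\|g\|_{C^{K_m}}+\|\tau\|_{C^{K_m}}.
\end{equation}
Let $r_0/2\le r\le r_0$, and let $(f,u)$ be a $(\mu,m)$-solution on $B_r$ with
$\|f-f^0\|_{C^2}\le\kappa$. Then for either choice of $m'\in\{m,m+1\}$ there is
a $(\mu^5,m')$-solution $(f',u')$ on $B_{r-1/\mu}$ such that
\begin{equation}\label{4.2}
\|(f',u')-(f,u)\|_{C^k}\le\mu^{-1}\quad\text{for }k\le m/8.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K_m$ and $\ep=\mu^{-2}$. The constants below may depend on $m$ and on
the order of differentiation, but not on $\mu$, $f$, $u$, $g$, $\tau$ or $r$.

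Fix a smooth kernel supported in the unit ball, with integral $1$ and with
vanishing moments of orders $1,\ldots,K$. A tilde denotes convolution with this
kernel at scale $\ep$. On $B_{r-1/\mu}$ we have
\begin{gather*}
\|\tilde\phi-\phi\|_{C^k}\le C\ep^{j-k}\|\phi\|_{C^j}\quad\text{for }k\le j\le K,\\
\|\tilde\phi\|_{C^k}\le C\ep^{-k}\|\phi\|_{C^0}\quad\text{for all }k.
\end{gather*}
By the Leibniz rule, the $C^{K-1}$ norms of $P$ and $\zeta$ are at most
$C\mu^{K+1}$. Hence
\begin{equation}\label{4.3}
\begin{split}
\|(\tilde f,\tilde u)-(f,u)\|_{C^k}&\le C\mu^{2k-K}\quad\text{for }k\le K,\\
\|\tilde P-P\|_{C^0}+\|\tilde\zeta-\zeta\|_{C^0}&\le C\mu^{3-K}.
\end{split}
\end{equation}
In particular $\|\tilde f-f^0\|_{C^2}\le2\kappa$ for large $\mu$. Since $f$ is
bounded in $C^2$, the functions $\tilde f$, $\tilde f_i$ and $\tilde f_{ij}$ are
$\mathcal O(1)$. Define
$$A^2=\mu^{-m}-\mu^{-5m'},\qquad E=\frac{\tilde P}{A^2\ep^2},\qquad
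Z=\frac{\tilde\zeta}{A^2\ep^2}.$$
Then $A\le\mu^{-8}\le\ep^3$ and $A^2\ep^2\ge\frac12\mu^{-m-4}$, so that
$E,Z=\mathcal O(1)$.

Apply Lemma \ref{Lemma-wave} to $\tilde f$, and let $(f',u')$ be the
perturbation (\ref{3.1}) of $(\tilde f,\tilde u)$. Up to errors of size
$C\ep^K$, it adds $A^2dx_n^2+\tilde P$ to the metric and $-\tilde\zeta$ to the
$1$-form. Together with (\ref{4.3}) this gives
$$\|g-df'\cdot df'-\mu^{-5m'}dx_n^2\|_{C^0}
+\|\tfrac12\omega(f',df')-du'-\tau\|_{C^0}\le C\mu^{-5m-27}.$$
For large $\mu$ the right side is at most $(\mu^5)^{-m'-4}$.

It remains to estimate derivatives. Since $V,W=\mathcal O(1)$, for every $k$ we
have
\begin{equation}\label{4.4}
\|(f',u')-(\tilde f,\tilde u)\|_{C^k}\le CA\ep^{2-2k}\le C\mu^{4k-4-m/2}.
\end{equation}
Also $\|(\tilde f,\tilde u)\|_{C^k}\le C\mu^{2k+1}$. Therefore
$\|(f',u')\|_{C^k}\le\mu^{5k}$ for $1\le k\le K_{m'}$ and large $\mu$. If
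$k\le m/8$, then (\ref{4.3}) and (\ref{4.4}) bound the left side of (\ref{4.2})
by $C\mu^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-smooth}]
We treat the two assertions separately.
\medskip

\textit{Case 1. $2N\ge n(n+3)/2$.}\medskip

For small $s\ge0$, let $(g_s,\sigma_s)$ be the pair on $B_{r_0}$ with
coefficients $g_{ij}(sx)$ and $\sigma_{ij}(sx)$. If $f$ induces this pair and
$s>0$, then $x\mapsto sf(x/s)$ induces $(g,\sigma)$. It thus suffices to treat
one value $s>0$. Let $\tau_s$ be the primitive of $\sigma_s$ given by radial
integration. Then $(g_s,\tau_s)\to(g_0,\tau_0)$ in $C^\infty(B_{r_0})$ as
$s\to0$.

Since $f^t$ induces (\ref{2.10}), there is a smooth family of functions $u^t$
with $\frac12\omega(f^t,df^t)-du^t=\tau_0$. Put $m_0=16$ and
$\mu_{j+1}=\mu_j^5$, and let $t=\mu_0^{-16}$. Choose $\mu_0$ so large that
(\ref{4.1}) holds for $(\mu_0,m_0)$ and $(g_s,\tau_s)$ for all small $s$, and so
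that
$$\|(f^t,u^t)\|_{C^{K_{16}}}\le\mu_0,\qquad\|f^t-f^0\|_{C^2}\le\frac\kappa2,
\qquad\sum_{j\ge0}\frac1{\mu_j}\le\frac12\min(\kappa,r_0).$$
For $(f^t,u^t)$ and the data $(g_s,\tau_s)$ we have $P=g_s-g_0$ and
$\zeta=\tau_0-\tau_s$. We now fix $s>0$ so small that this pair is a
$(\mu_0,m_0)$-solution on $B_{r_0}$.

Apply Lemma \ref{Lemma-stage} repeatedly. Take $m_{j+1}=m_j+1$ if (\ref{4.1})
holds for $(\mu_{j+1},m_j+1)$, and $m_{j+1}=m_j$ otherwise. Then (\ref{4.1})
holds at every stage, and $m_j\to\infty$ because $\mu_j\to\infty$. By
(\ref{4.2}) and the choice of $\mu_0$, all the maps stay within $\kappa$ of
$f^0$ in $C^2$, and all their domains contain $B_{r_0/2}$. For each fixed $k$,
the estimate (\ref{4.2}) applies at all but finitely many stages. The sequence
therefore converges in $C^\infty(B_{r_0/2})$. Its limit satisfies
$$df\cdot df=g_s,\qquad\tfrac12\omega(f,df)-du=\tau_s,$$
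and the second equation gives $f^*\omega=\sigma_s$.
\medskip

\textit{Case 2. $n=N=2$ and $\sigma=0$.}\medskip

We use the standard description of Lagrangian immersions by cubic forms. Let $C$
be a symmetric cubic form, viewed as a $1$-form with values in symmetric
endomorphisms, and let $\mathcal K$ be the Gauss curvature. The unitary
connection $\nabla+\sqrt{-1}\,C$ on $TM\otimes\C$ is flat exactly when
\begin{equation}\label{4.5}
\nabla_2C_{1jk}=\nabla_1C_{2jk},\qquad
\sum_{l,m}g^{lm}(C_{11l}C_{22m}-C_{12l}C_{12m})=\mathcal K\det g.
\end{equation}
In a parallel unitary frame, the inclusion $TM\to TM\otimes\C$ is then a
$\C^2$-valued $1$-form, which is closed because $C$ is symmetric. Any primitive
of it solves (\ref{1.1}).

To solve (\ref{4.5}), assume $g_{ij}(0)=\delta_{ij}$ and write
$(a,b,c,d)=(C_{111},C_{112},C_{122},C_{222})$. At the origin the second equation
is $ac+bd-b^2-c^2=\mathcal K(0)$. For large $t$ it is satisfied by
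$$a=d=t,\qquad b=c=\tfrac12\big(t-\sqrt{t^2-2\mathcal K(0)}\big).$$
Near these values it determines $c$ as a smooth function of $x,a,b,d$. The other
three equations then form a quasilinear system for $a,b,d$. Their leading terms
are $\partial_2a-\partial_1b$, $\partial_2b-\partial_1c$ and
$\partial_2c-\partial_1d$. Hence a covector $\xi\ne0$ is characteristic exactly
when $(\xi_1^3,\xi_1^2\xi_2,\xi_1\xi_2^2,\xi_2^3)$ is tangent to the constraint.
At the chosen values this means
$$(\xi_1+\xi_2)\big(b\xi_1^2+(t-3b)\xi_1\xi_2+b\xi_2^2\big)=0.$$
As $t\to\infty$ we have $b\to0$, so for large $t$ there are three distinct real
characteristic directions. The system is thus strictly hyperbolic. For such
systems in two variables, smooth Cauchy data on a noncharacteristic line have a
smooth local solution \cite[Chapter V]{CH}. Taking the constants above as data
completes the proof.
\end{proof}

\begin{remark}
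We end by indicating what is missing in Corollary \ref{Cor} when $n\ge3$ and
$n\equiv2,3\pmod4$. For these $n$ we have $2N_n=n(n+3)/2-1$, so the vectors in
(\ref{2.5}) already form a basis and (\ref{2.11}) cannot hold. The system is
then determined. The amplitude of an oscillation must satisfy a differential
equation, and is no longer free to solve (\ref{3.10}).
\end{remark}

\end{document}
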